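\documentclass[letterpaper,12pt,reqno]{amsart}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\USp}{\textnormal{USp}}
\newcommand{\SO}{\textnormal{SO}}
\newcommand{\Om}{\textnormal{O}^-}
\newcommand{\G}{\textnormal{G}}
\newcommand{\TM}{\textnormal{TM}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\tr}{\operatorname{tr}}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{hyp}{Hypothesis $\TM(k,\theta)$}

\begin{document}

\title{Moments of Derivatives and the Order of Vanishing at the Central Point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine what the moments of derivatives of characteristic polynomials over $\USp(2N)$, $\SO(2N)$ and $\Om(2N)$ imply about the order of vanishing at the central point. Given the joint moments up to any even order, we find the exact maximum of the probability of a zero of order at least $R$. It follows that, in the random matrix model, the non-vanishing proportions $7/8$ and $1/2$ cannot be improved without longer twists, even with the Riemann hypothesis and all higher moments. We also find the optimal mollifier for each $R$. With it we show that the twisted moment conjecture bounds the proportion of quadratic Dirichlet $L$-functions vanishing to order $R$ by $\exp(-cR^{4/3})$. This does not use the Riemann hypothesis, and is stronger than the bounds of shape $R^{-cR}$ obtained from it. The exponent $4/3$ and our constant $c$ are optimal for arguments by sums of squares in the model.
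\end{abstract}

\maketitle

\section{Introduction}

Two kinds of prediction about a family of $L$-functions come from random matrix theory. Katz and Sarnak \cite{KaS} predict the distribution of the zeros near the central point, and in particular that almost no member of the family vanishes there to higher order than its root number requires. Keating and Snaith \cite{KeS} and Conrey, Farmer, Keating, Rubinstein and Snaith \cite{CFKRS} predict the moments of the central values.

Altu\u{g}, Bettin, Petrow, Rishikesh and Whitehead \cite{ABPRW} studied the moments
\[
M_k(\G(2N),m):=\int_{\G(2N)}\big(\Lambda_A^{(m)}(1)\big)^k\,dA,\qquad \Lambda_A(u):=\det(1-uA),
\]
for $\G=\USp,\SO,\Om$. One of their motivations was that derivatives detect the order of vanishing. Their formulae were extended to joint moments by Andrade and Best \cite{AB}. Their questions about Painlev\'e equations and non-integer exponents are treated in \cite{AGKW,ABKSW}. Here we return to the motivation: if the moments of derivatives are known, how often can an $L$-function vanish to order $R$?

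Much is known from the first two moments, twisted by a mollifier. Soundararajan \cite{So} proved that $L(1/2,\chi_{8d})\neq0$ for at least $7/8$ of the odd squarefree $d>0$. For even newforms Iwaniec and Sarnak \cite{IS} obtained the proportion $1/2$, and for first derivatives of odd newforms Kowalski, Michel and VanderKam \cite{KMV} obtained $7/8$. Optimality within given classes of mollifiers is studied by \v{C}ech and Matom\"aki \cite{CM}. For large $R$, Heath-Brown and Michel \cite{HBM} proved that the proportion of newforms of analytic rank at least $R$ is $O(e^{-cR})$. Under the generalized Riemann hypothesis (GRH), high moments of the explicit formula give bounds of shape $R^{-cR}$, as in Heath-Brown's work on elliptic curves \cite{HB}. We know of no earlier method that brings all the higher moments to bear on this problem.

We begin with an exact answer for finite $N$. Call a real polynomial $\Lambda$ of degree $2N$ \emph{reciprocal} if $\Lambda(0)=1$ and $\Lambda(u)=u^{2N}\Lambda(1/u)$. Its zeros need not lie on the unit circle. Write $\ord\Lambda$ for its order of vanishing at $u=1$. A random reciprocal polynomial \emph{has the moments of $\G(2N)$ up to order $k$} if every product
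\[
\Lambda^{(m_1)}(1)\cdots\Lambda^{(m_j)}(1),\qquad j\le k,\quad m_i\geq 0,
\]
has the same mean as over $\G(2N)$. Throughout, $\G$ is $\USp$ or $\SO$, and $\pm$ means $+$ for $\USp$ and $-$ for $\SO$. The characteristic polynomial for $\Om(2N)$ is distributed as $1-u^2$ times that for $\USp(2N-2)$. So each symplectic statement below is also a statement about $\Om$, with $2r+1$ in place of $2r$ as the order of vanishing.

\begin{theo}\label{exact}
Let $K\ge1$ and $1\le r<N$. If a random reciprocal polynomial $\Lambda$ has the moments of $\G(2N)$ up to order $2K$, then
\begin{equation}\label{exacteq}
\mathbb{P}(\ord\Lambda\ge 2r)\le\frac{M_{2r}(\G(2N-2r),0)}{M_{2r}(\G(2N+2K-2r),0)}.
\end{equation}
There is such a $\Lambda$, with all its zeros on the unit circle, for which equality holds for every $1\le r<N$. If $r$ is fixed, $N\to\infty$ and $K/N\to\theta\geq0$, the right side tends to $(1+\theta)^{-r(2r\pm1)}$.
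\end{theo}

The case $\theta=0$ shows that every moment of fixed order can be exactly right while $\Lambda(1)=0$ with probability tending to $1$. Twists are therefore indispensable. Let $\cV(k,K)$ be the real span of the functions
\[
\Lambda_A^{(m_1)}(1)\cdots\Lambda_A^{(m_j)}(1)\,\tr(A^{l_1})\cdots\tr(A^{l_i}),\qquad j\le k,\quad l_1+\dots+l_i\le K,
\]
where the $l$'s are positive integers. For a family of conductor $X$, the size $2N$ corresponds to $\log X$. Averages of functions in $\cV(k,2\theta N)$ then model moments of order at most $k$, twisted by Dirichlet polynomials of length $X^\theta$.

We shall see that $\cV(k,K)\subset\cV(k+K,0)$. Take $K=\lceil\theta N+\sqrt N\rceil$ in Theorem~\ref{exact}. For large $N$, the extremal polynomial then has the correct twisted moments of length $X^\theta$ and of any fixed order, and it satisfies the Riemann hypothesis. The results of \cite{So,IS,KMV} use twists with $\theta<1$. At $\theta=1$ the extremal polynomial has minimal order of vanishing with limiting probability $7/8$, $1/2$ and $7/8$ in the three symmetry types. Thus in the model these constants can be improved only by lengthening the twists. The proportion $15/16$ obtained under GRH by \"Ozl\"uk and Snyder \cite{OS} uses $\theta<2$, where the limit imposed by Theorem~\ref{exact} is $26/27$.

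For zeros of higher order, the higher moments do help. Put $x_+:=\max(x,0)$ and
\[
\Omega_r(\theta):=\Big\{t\in[0,\infty)^r:\sum_{j=1}^r(t_j-1)_+\le\theta\Big\},
\]
so that $\Omega_r(0)$ is the unit cube. Define
\[
\textnormal{Vol}^\pm_r(\theta):=\int_{\Omega_r(\theta)}\prod_{i<j}(t_j^2-t_i^2)^2\prod_{j}t_j^{1\pm1}\,dt,\qquad
\delta_r^\pm(\theta):=\frac{\textnormal{Vol}^\pm_r(0)}{\textnormal{Vol}^\pm_r(\theta)}.
\]
The mollifier method bounds the probability of an event by the mean square of a function $Q$ that equals $1$ on the event. Classically $Q=1-LM$, with $L$ the central value and $M$ a short Dirichlet polynomial. The next theorem finds the best $Q$ of any degree.

\begin{theo}\label{optimal}
Fix $\theta>0$ and $k\ge r\ge1$. Consider all $Q\in\cV(k,\theta N)$ such that $Q(A)=1$ whenever $\ord\Lambda_A\ge2r$. The minimum of $\int_{\G(2N)}Q^2\,dA$ over these $Q$ tends to $\delta_r^\pm(\theta)$ as $N\to\infty$.
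\end{theo}

\begin{theo}\label{rate}
Fix $\theta>0$ and let $\kappa:=(9\pi^2/32)^{1/3}=1.405\ldots$. As $R=2r\to\infty$,
\begin{equation}\label{rateeq}
\delta^\pm_r(\theta)=\exp\big(-(\kappa\,\theta^{2/3}+o(1))R^{4/3}\big).
\end{equation}
Moreover, let $k$ be any fixed integer. Suppose that $P_N$ is a sum of squares of elements of $\cV(k,\theta N)$, and that $P_N(A)\geq1$ for all $A\in\G(2N)$ with $\ord\Lambda_A\ge R$. Then $\liminf_{N\to\infty}\int P_N\,dA$ is bounded below by an expression of the form on the right of \eqref{rateeq}, with $o(1)$ independent of $k$ and $P_N$.
\end{theo}

The second statement allows the majorization $P_N\geq 1$ to depend on the Riemann hypothesis. In particular it covers arguments by even moments of the explicit formula.

We now pass to $L$-functions, taking the family used in \cite{ABPRW}. Let $\cD(X)$ be the set of fundamental discriminants with $1<|d|<X$, and let $\langle\,\cdot\,\rangle_X$ denote the average over $\cD(X)$. With $\mathfrak a=0$ for $d>0$ and $\mathfrak a=1$ for $d<0$, put
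\[
\xi_d(\alpha):=Y_d(\alpha)L(\tfrac12+\alpha,\chi_d),\qquad
Y_d(\alpha):=\Big(\frac{|d|}{\pi}\Big)^{\alpha/2}\bigg(\frac{\Gamma(\frac14+\frac{\mathfrak a+\alpha}2)}{\Gamma(\frac14+\frac{\mathfrak a-\alpha}2)}\bigg)^{1/2}.
\]
The function $\xi_d$ is even. Let $\mathbf x_p$ be a random variable equal to $0$ with probability $1/(p+1)$, and otherwise equal to $1$ or $-1$ with equal probability. We set $\mathbf x_p^0=1$. For $\alpha=(\alpha_1,\dots,\alpha_k)$ with $|\alpha_i|\le 1/10$, define
\begin{align*}
b_p(\alpha;v)&:=\prod_{i\le j}(1-p^{-1-\alpha_i-\alpha_j})\;\E\Big[\mathbf x_p^v\prod_i(1-\mathbf x_pp^{-1/2-\alpha_i})^{-1}\Big],\\
B_\ell(\alpha)&:=\prod_{i\le j}\zeta(1+\alpha_i+\alpha_j)\prod_pb_p(\alpha;v_p(\ell)).
\end{align*}
The recipe of \cite{CFKRS} predicts that
\[
E_\ell(\alpha):=\Big\langle\chi_d(\ell)\prod_{i=1}^k\xi_d(\alpha_i)-\sum_{\epsilon\in\{-1,1\}^k}B_\ell(\epsilon_1\alpha_1,\dots,\epsilon_k\alpha_k)\prod_{i=1}^kY_d(\epsilon_i\alpha_i)\Big\rangle_X
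\]
is small. The case $\ell=1$ underlies the conjecture on moments of $L''(1/2,\chi_d)$ in \cite{ABPRW}. We need the prediction in the following form.

\begin{hyp}
There is an $\eta>0$ such that $\sum_{\ell\le X^\theta}\ell^{-1/2}|E_\ell(\alpha)|\ll X^{-\eta}$, uniformly on the circles $|\alpha_j|=2j/(k\log X)$, $1\le j\le k$.
\end{hyp}

Smoothed estimates of this kind for $k\le2$ and $\theta<1$ are the basis of \cite{So,CSo}. A bound $E_\ell(\alpha)\ll_k\ell^CX^{-c}$ with absolute constants $C,c>0$ would give $\TM(k,\theta)$ for all $k$ and all $\theta<c/(C+\frac12)$.

\begin{theo}\label{arith}
Let $\theta>0$, and assume $\TM(k,\theta)$ for $1\le k\le2r$. Then
\[
\limsup_{X\to\infty}\frac{\#\{d\in\cD(X):\ord_{s=1/2}L(s,\chi_d)\ge2r\}}{\#\cD(X)}\le\delta_r^+(\theta).
\]
In particular, if $\TM(k,\theta)$ holds for every $k$, the upper density of the $d$ for which $L(s,\chi_d)$ vanishes to order at least $R$ at $s=1/2$ is at most $\exp(-(\kappa\theta^{2/3}+o(1))R^{4/3})$.
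\end{theo}

Theorems~\ref{exact}, \ref{optimal} and \ref{rate} are unconditional statements about random matrices. Theorem~\ref{arith} assumes nothing about zeros, but it is conditional: we prove no new case of the moment conjecture. One question is also left open in the model. For $r\ge2$, Theorems~\ref{exact} and \ref{optimal} place the largest probability of $\ord\Lambda\geq 2r$ compatible with all twisted moments of length $X^\theta$ between $(1+\theta)^{-r(2r\pm1)}$ and $\delta_r^\pm(\theta)$. By Theorem~\ref{rate}, improving the rate of the upper bound would require a majorant that is not a sum of squares.

The new device is a mollifier built from Wronskians of remainders under division by the characteristic polynomial. Several other ingredients are borrowed. For $N=1$ the extremal problem in Theorem~\ref{exact} is the classical one of Chebyshev and Markov. Cubature for symmetric polynomials from one-variable quadrature is due to Berens, Schmid and Xu \cite{BSX}. Discrete ensembles that imitate unitary statistics were constructed by Tao \cite{T} and by Lagarias and Rodgers \cite{LR}, and their moments were compared with those of Haar measure by Rodgers and Vallabhaneni \cite{RV}. Our passage from ratios to mollified moments follows Conrey and Snaith \cite{CSn}. Section~\ref{numbers} lists some values of the bounds.

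\section{Some lemmas}

A reciprocal polynomial can be written uniquely as
\[
\Lambda(u)=u^NZ(u+u^{-1}),\qquad Z(x)=\prod_{i=1}^N(x-x_i),
\]
with $Z$ real. We have $\ord\Lambda\ge2r$ if and only if $(x-2)^r$ divides $Z$. The zeros of $\Lambda$ lie on the unit circle if and only if all $x_i\in[-2,2]$.

The derivatives $\Lambda^{(m)}(1)$ span the same space as $1$ and the elementary symmetric functions of the $x_i$. Hence $\cV(k,0)$ consists of the symmetric polynomials of degree at most $k$ in each variable. Similarly, $\cV(0,K)$ consists of those of total degree at most $K$. Every monomial $\prod x_i^{a_i}$ occurring in an element of $\cV(k,K)$ therefore satisfies
\begin{equation}\label{degree}
\sum_i(a_i-k)_+\le K.
\end{equation}
In particular $\cV(k,K)\subset\cV(k+K,0)$.

Let $\Delta(x):=\prod_{i<j}(x_j-x_i)$. For a measure $\nu$ on $[-2,2]$ put
\[
H_n(\nu):=\frac1{n!}\int\Delta(x_1,\dots,x_n)^2\,d\nu^n,\qquad H_0(\nu):=1,\qquad \nu_j:=(2-x)^{2j}\nu.
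\]
Let $\E_{n,\nu}$ be expectation for the probability measure proportional to $\Delta^2d\nu^n$. By Weyl's integration formula, the Haar average over $\G(2N)$ is $\E_{N,\nu}$, where $\nu$ is the probability measure proportional to $(4-x^2)^{\pm1/2}dx$. Except in Lemma~\ref{radau}, $\nu$ denotes this measure. We index its orthonormal polynomials so that $\deg p_n=n-1$. They are given by
\begin{align*}
p_n(2\cosh\alpha)&=\sinh(n\alpha)/\sinh\alpha&&(\USp),\\
p_1=1,\quad p_n(2\cosh\alpha)&=\sqrt2\cosh((n-1)\alpha)\quad(n\ge2)&&(\SO).
\end{align*}

We identify $\phi_1\wedge\dots\wedge\phi_n$ with the antisymmetric function $\det(\phi_j(x_i))$, and use the inner product $\frac1{n!}\int\Psi\Psi'\,d\nu^n$. The functions $p_I:=p_{n_1}\wedge p_{n_2}\wedge\cdots$, for $I=\{n_1<n_2<\cdots\}$ of a given size, are orthonormal. For symmetric $Q$ we have
\[
\int_{\G(2N)} Q^2\,dA=\|Q\Delta\|^2/\|\Delta\|^2.
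\]
If $\omega$ is a wedge product of functions of one variable, then
\begin{equation}\label{wedge}
\|\Psi\wedge\omega\|\le\|\Psi\|\,\|\omega\|,
\end{equation}
as one sees in an orthonormal basis adapted to the factors of $\omega$.

From now on $1\le r<N$, and $I=\{n_1<\dots<n_r\}$ is a set of $r$ positive integers. For a polynomial $\phi$, let $J_i(\phi):=\phi^{(i)}(2)/i!$, and let $\overline\phi$ be the remainder of $\phi$ on division by $Z$. Define
\[
W_I:=\det_{r\times r}\big(J_{i-1}(p_{n_j})\big),\qquad Q_I:=\det_{r\times r}\big(J_{i-1}(\overline{p_{n_j}})\big),\qquad S_n:=\sum_{I\subset\{1,\dots,n\}}W_I^2,
\]
and
\[
\omega:=(x-2)^r\wedge(x-2)^{r+1}\wedge\dots\wedge(x-2)^{N-1}.
\]
Thus $W_I$ is a number, while $Q_I$ is a real polynomial in the coefficients of $Z$.

For $\USp$, $J_i(p_n)$ is an odd polynomial in $n$ of degree $2i+1$. For $\SO$ and $n\geq2$, it is an even polynomial in $n-1$ of degree $2i$. Up to a nonzero constant depending only on $r$, we therefore have
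\begin{equation}\label{WI}
W_I\propto\Delta(n_1^2,\dots,n_r^2)\prod_j n_j\quad(\USp),\qquad W_I\propto\Delta\big((n_1-1)^2,\dots,(n_r-1)^2\big)\quad(\SO),
\end{equation}
with an extra factor $2^{-1/2}$ in the second case when $n_1=1$.

\begin{lemma}\label{moll}
The following hold.
\begin{enumerate}
\item If $\ord\Lambda\ge2r$, then $Q_I=W_I$.
\item We have $Q_I\in\cV\big(r,\sum_j(n_j-N)_+\big)$ and $Q_I\Delta=p_I\wedge\omega$.
\item We have $S_N=\|\omega\|^2/\|\Delta\|^2=H_{N-r}(\nu_r)/H_N(\nu)$.
\item For finitely many real numbers $f_I$,
\[
\int_{\G(2N)}\Big(\sum_If_IQ_I\Big)^2dA\le S_N\sum_If_I^2.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\overline{p_n}=p_n-Zq_n$. If $(x-2)^r$ divides $Z$, then $J_i(Zq_n)=0$ for $i<r$, which gives (1).

The quotient $q_n$ vanishes for $n\le N$. Otherwise its coefficients are symmetric polynomials in the $x_i$ of degree less than $n-N$. So the $j$th column of the matrix defining $Q_I$ has entries in $\cV(1,(n_j-N)_+)$, which is the first part of (2). For the second part, $p_n$ and $\overline{p_n}$ agree at $x_1,\dots,x_N$, so we may replace one by the other in the $N\times N$ determinant $p_I\wedge\omega$. Now expand the remainders in powers of $x-2$ and use $\Delta=1\wedge(x-2)\wedge\dots\wedge(x-2)^{N-1}$.

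The function $\omega$ is a combination of the $p_{I'}$ with $I'\subset\{1,\dots,N\}$ of size $N-r$. Hence $\sum_{I\subset\{1,\dots,N\}}\|p_I\wedge\omega\|^2=\|\omega\|^2$. For these $I$ we have $Q_I=W_I$ identically, so by (2) the sum is also $S_N\|\Delta\|^2$. Since
\begin{equation}\label{omega}
\omega(y_1,\dots,y_{N-r})=\Delta(y)\prod_j(y_j-2)^r,
\end{equation}
we have $\|\omega\|^2=H_{N-r}(\nu_r)$. This proves (3). Part (4) follows from (2), (3) and \eqref{wedge}.
\end{proof}

For the lower bounds we need to restrict a function to the set where $\ord\Lambda\geq2r$. An antisymmetric polynomial $\Psi$ in $N$ variables has a unique expansion
\[
\Psi=\sum_Ip_I(x_1,\dots,x_r)\Psi_I(y),\qquad y=(x_{r+1},\dots,x_N).
\]
By Laplace expansion, the map $\Psi\mapsto\Psi_I$ is the adjoint of $\Phi\mapsto p_I\wedge\Phi$.

\begin{lemma}\label{restrict}
Let $Q\in\cV(k,K)$ and $\Psi=Q\Delta$. Then $\Psi$ is a combination of $p_{I'}$, $|I'|=N$, with $\sum_{n\in I'}(n-N-k)_+\le K$, and
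\[
\sum_IW_I\Psi_I(y)=Q(2,\dots,2,y)\,\omega(y).
\]
\end{lemma}
\begin{proof}
The first claim follows from \eqref{degree}, because $\Delta$ has degree $N-1$ in each variable. For the second, divide the expansion of $\Psi$ by $\Delta(x_1,\dots,x_r)$, let $x_1,\dots,x_r\to2$, and use \eqref{omega}.
\end{proof}

The extremal polynomial in Theorem~\ref{exact} is produced by the following recursion.

\begin{lemma}\label{radau}
Let $\nu$ be a finite positive measure on $[-2,2]$ with infinite support, let $n,K\ge1$, and put
\[
\varpi:=\frac{H_{n-1}(\nu_1)}{H_n(\nu)}\cdot\frac{H_{n+K}(\nu)}{H_{n+K-1}(\nu_1)}.
\]
There is a positive measure $\mu'$ on $[-2,2)^n$ such that
\[
\E_{n,\nu}F=\int F\,d\mu'+\varpi\,\E_{n-1,\nu_1}F(2,\cdot)
\]
for every symmetric polynomial $F$ of degree at most $2K$ in each of its $n$ variables.
\end{lemma}
\begin{proof}
Gauss--Radau quadrature \cite[\S1.4]{Ga} gives a positive measure $\tilde\nu$ with exactly $n+K$ atoms in $[-2,2]$, one of them at $2$, which agrees with $\nu$ on polynomials of degree at most $2(n+K)-2$. Let $w$ be its mass at $2$. By counting degrees,
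\[
\E_{n,\nu}F=\frac1{n!H_n(\nu)}\int F\Delta^2\,d\tilde\nu^n.
\]
The points with no coordinate equal to $2$ define $\mu'$. Points with two such coordinates contribute nothing. The remaining points contribute
\[
\frac{nw}{n!H_n(\nu)}\int F(2,y)\Delta(y)^2\prod_j(2-y_j)^2\,d\tilde\nu^{n-1}=w\,\frac{H_{n-1}(\nu_1)}{H_n(\nu)}\,\E_{n-1,\nu_1}F(2,\cdot),
\]
where we have replaced $\tilde\nu$ by $\nu$ again. To find $w$, repeat the computation with $n+K$ variables and $F=1$. Every atom must then be occupied, so $1=wH_{n+K-1}(\nu_1)/H_{n+K}(\nu)$.
\end{proof}

To compare matrices with $L$-functions we use the symplectic ratios theorem. Write $\mathsf z(x):=(1-e^{-x})^{-1}$.

\begin{lemma}\label{ratios}
\cite[\S4]{CFZ} If $\Re\gamma_j>0$ for all $j$, then, as meromorphic functions of $\alpha$,
\[
\int_{\USp(2N)}\prod_{i=1}^k\frac{e^{N\alpha_i}\Lambda_A(e^{-\alpha_i})}{\Lambda_A(e^{-\gamma_i})}\,dA
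=\sum_{\epsilon\in\{-1,1\}^k}e^{N\sum\epsilon_i\alpha_i}\,\frac{\prod_{i\le j}\mathsf z(\epsilon_i\alpha_i+\epsilon_j\alpha_j)\prod_{i<j}\mathsf z(\gamma_i+\gamma_j)}{\prod_{i,j}\mathsf z(\epsilon_i\alpha_i+\gamma_j)}.
\]
\end{lemma}

Let $\cL:=\frac12\log X$, and define $c_m=c_m(A)$ by $1/\Lambda_A(u)=\sum_{m\ge0}c_mu^m$. Put
\[
\Xi_A(z):=e^z\Lambda_A(e^{-z/N}),\qquad \Xi_d(z):=\xi_d(z/\cL).
\]
For $F\in C_c^\infty(\R^k)$ and $z=(z_1,\dots,z_k)$, set
\begin{align*}
T_A(F,z)&:=\prod_{i=1}^k\Xi_A(z_i)\sum_{m_1,\dots,m_k\ge0}c_{m_1}\cdots c_{m_k}\,F\Big(\frac{m_1}N,\dots,\frac{m_k}N\Big),\\
T_d(F,z)&:=\prod_{i=1}^k\Xi_d(z_i)\sum_{m_1,\dots,m_k\ge1}\prod_{j=1}^k\frac{\mu(m_j)\chi_d(m_j)}{\sqrt{m_j}}\,F\Big(\frac{\log m_1}\cL,\dots,\frac{\log m_k}\cL\Big).
\end{align*}

\begin{lemma}\label{transfer}
Assume $\TM(k,\theta)$. Let $|z_j|=j/k$ for each $j$, and let $F(s)$ vanish for $s\in[0,\infty)^k$ with $\sum s_j>2\theta$. Then
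\[
\lim_{N\to\infty}\int_{\USp(2N)}T_A(F,z)\,dA=\lim_{X\to\infty}\langle T_d(F,z)\rangle_X.
\]
Both limits are uniform in $z$ and for $F$ in a bounded subset of $C^\infty_c(\R^k)$, and their value is continuous in $(F,z)$.
\end{lemma}
\begin{proof}
By Fourier inversion, $F(s)=\int_{\R^k}\phi(\tau)e^{-\sum w_js_j}d\tau$, where $w_j=2+i\tau_j$ and $\phi$ is a Schwartz function. We show that both limits equal
\begin{equation}\label{limit}
\int_{\R^k}\phi(\tau)\sum_{\epsilon}e^{\sum\epsilon_iz_i}\frac{\prod_{i,j}(\epsilon_iz_i+w_j)}{\prod_{i\le j}(\epsilon_iz_i+\epsilon_jz_j)\prod_{i<j}(w_i+w_j)}\,d\tau.
\end{equation}
The denominators here are bounded away from zero.

The average of $T_A$ is the integral against $\phi$ of the expression in Lemma~\ref{ratios}, with $\alpha=z/N$ and $\gamma=w/N$. Each term has $k^2$ factors $\mathsf z$ in the numerator and $k^2$ in the denominator, and $\mathsf z(x/N)\sim N/x$. For $\Re x\geq1$ we have $\mathsf z(x/N)\ll N$ and $1/\mathsf z(x/N)\ll|x|/N$. Dominated convergence gives \eqref{limit}.

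In $T_d$ only $\ell=m_1\cdots m_k\le X^\theta$ occur, each in $O(X^{\eta/2})$ ways. So the terms $E_\ell$ contribute $o(1)$. For the main terms, put $\alpha_i=\epsilon_iz_i/\cL$ and $\gamma_j=w_j/\cL$. We need the sum of $B_{m_1\cdots m_k}(\alpha)\prod_j\mu(m_j)m_j^{-1/2-\gamma_j}$. From the definition,
\begin{gather*}
b_p(\alpha;0)=1+O(p^{-8/5}),\qquad b_p(\alpha;1)=\sum_ip^{-1/2-\alpha_i}+O(p^{-6/5}),\\
b_p(\alpha;2)=1+O(p^{-4/5}),\qquad b_p(\alpha;v)\ll1.
\end{gather*}
Apart from the zeta factors in $B_\ell$, the sum is therefore an Euler product with local factors
\[
1-\sum_{i,j}p^{-1-\alpha_i-\gamma_j}+\sum_{i<j}p^{-1-\gamma_i-\gamma_j}+O(p^{-3/2}).
\]
It converges absolutely, since $\Re(\alpha_i+\gamma_j)\ge1/\cL$. Its value is
\[
\frac{\prod_{i\le j}\zeta(1+\alpha_i+\alpha_j)\prod_{i<j}\zeta(1+\gamma_i+\gamma_j)}{\prod_{i,j}\zeta(1+\alpha_i+\gamma_j)}\,\mathcal A(\alpha,\gamma),
\]
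where the Euler product $\mathcal A$ is bounded and continuous for $|\alpha_i|\le1/10$ and $\Re\gamma_j\ge0$. At $\alpha=\gamma=0$ the factors containing $\mathbf x_p$ cancel. The local factor of $\mathcal A$ is then $(1-1/p)^{k(k+1)/2+k(k-1)/2-k^2}=1$, so $\mathcal A(0,0)=1$.

We have $\zeta(1+x/\cL)\sim\cL/x$. For $\Re x\ge1$ we also have $\zeta(1+x/\cL)\ll\cL$ and $1/\zeta(1+x/\cL)\ll|x|^2/\cL$. The last bound comes from the pole of $\zeta$ if $|x|\le\cL$, and from the Dirichlet series otherwise. Finally, $\langle\prod_iY_d(\epsilon_iz_i/\cL)\rangle_X\to e^{\sum\epsilon_iz_i}$. Dominated convergence again gives \eqref{limit}. All the estimates are uniform as claimed.
\end{proof}

The last lemma is needed for Theorem~\ref{rate}. For $\sigma\geq2$ let $V(t):=\sigma(|t|-1)_+$. Let $h_n(\sigma)$ be the minimum of $\int_\R p^2e^{-V}dt$ over real monic polynomials $p$ of degree $n$.

\begin{lemma}\label{norms}
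For $0\le n\le\sigma$,
\[
\log\big(4^nh_n(\sigma)\big)=\frac{\pi^2n^3}{3\sigma^2}+O\Big(\frac{n^5}{\sigma^4}+\log\sigma\Big).
\]
\end{lemma}
\begin{proof}
We may assume $n\ge1$. Let $\lambda_a$ be the arcsine probability measure on $[-a,a]$. Recall that $\int\log|t-y|\,d\lambda_a(t)\ge\log(a/2)$ for all complex $y$, with equality on $[-a,a]$. Put
\[
\Phi(a):=2n\log(a/2)-\int V\,d\lambda_a.
\]
This increases for $a\le1$. For $a=\sqrt{1+v^2}$, $v\geq0$, we have
\[
\Phi(a)+n\log4=n\log(1+v^2)-\frac{2\sigma}\pi(v-\arctan v).
\]
The unique maximum is at $v=\pi n/\sigma$, where the right side is $\pi^2n^3/(3\sigma^2)+O(n^5/\sigma^4)$. Fix this value of $a$, so that $1\le a<4$, and put $c:=\Phi(a)\ge-n\log4$. We must show that $\log h_n(\sigma)=c+O(\log\sigma)$.

By Jensen's inequality, every monic $p$ of degree $n$ satisfies
\[
\log\int_{-a}^a p^2e^{-V}dt\ge\int\Big(2\log|p|-V+\log\big(\pi\sqrt{a^2-t^2}\big)\Big)d\lambda_a\ge c.
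\]

For the upper bound we use the equilibrium probability measure $\lambda$ of the even convex external field $V/(2n)$. By \cite[Theorem I.1.3 and \S IV.1]{ST}, it has finite energy and its support is the symmetric interval that maximizes $\Phi$, namely $[-a,a]$. Further, if $U(t):=2n\int\log|t-y|\,d\lambda(y)$, then $U-V$ equals a constant almost everywhere on $[-a,a]$, and is at most that constant almost everywhere on $\R$. Integrating against $\lambda_a$ shows that the constant is $c$.

For $|t|\le20$ and almost all real $s$, it follows that
\[
U(t+s)\le V(t)+c+O\big(\sigma\log(1+|s|)\big).
\]
Here we use that $V$ is $\sigma$-Lipschitz if $|s|\le1$, and $U(t+s)\le2n\log(24+|s|)$ otherwise. Let $\varepsilon:=\sigma^{-2}$. Since $U(t+i\varepsilon)$ is the Poisson integral of $U$, we get $U(t+i\varepsilon)\le V(t)+c+O(1)$.

Choose $y_1<\dots<y_{n-1}$ dividing $[-a,a]$ into $n$ intervals of $\lambda$-mass $1/n$. Let $p(t):=t\prod_j(t-y_j)$. Given $t$, attach to each $y_j$ the adjacent interval on its left if $y_j\le t$, and the one on its right otherwise. These $n-1$ intervals are distinct, and $|t-y_j|\le|t+i\varepsilon-y|$ for $y$ in the interval attached to $y_j$. On the unused interval, $|t+i\varepsilon-y|\ge\varepsilon$. Hence
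\[
2\sum_j\log|t-y_j|\le U(t+i\varepsilon)-2\log\varepsilon,
\]
and so $p^2e^{-V}\ll\sigma^4e^c$ for $|t|\le20$. For $|t|>20$ we have $p^2e^{-V}\le(|t|+4)^{2n}e^{-V}\le4^{-n}e^{-\sigma|t|/4}$. Thus $h_n(\sigma)\ll\sigma^4e^c$.
\end{proof}

\section{Proof of the theorems}

\begin{proof}[Proof of Theorem~\ref{exact}]
Let
\[
Q:=S_{N+K}^{-1}\sum_{I\subset\{1,\dots,N+K\}}W_IQ_I.
\]
By Lemma~\ref{moll}(2), $Q\Delta$ has degree at most $N+K-1$ in each variable. So $Q\in\cV(K,0)$, and the mean of $Q^2$ is determined by the moments up to order $2K$. The function $Q$ is real on all reciprocal polynomials, and equals $1$ when $\ord\Lambda\ge2r$. By Lemma~\ref{moll}(4),
\[
\mathbb P(\ord\Lambda\ge2r)\le\E\,Q^2=\int_{\G(2N)}Q^2\,dA\le\frac{S_N}{S_{N+K}}.
\]
For $n>r$, Lemma~\ref{moll}(3) and the identity $\Lambda(1)=\prod(2-x_i)$ give
\[
S_n=M_{2r}(\G(2n-2r),0)\,H_{n-r}(\nu)/H_n(\nu).
\]
The ratio $H_{j+1}(\nu)/H_j(\nu)$ is the squared norm of the monic orthogonal polynomial of degree $j$. For $j\ge1$ it is $1$ for $\USp$ and $2$ for $\SO$. So $H_{n-r}(\nu)/H_n(\nu)$ does not depend on $n$, and \eqref{exacteq} follows. By \eqref{WI}, $S_n$ is asymptotic to a positive constant times $n^{r(2r\pm1)}$, which gives the limit.

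To construct the extremal polynomial, apply Lemma~\ref{radau} to $(N,\nu)$. Apply it again to the last term, with $(N-1,\nu_1)$, and continue until no variables are left. Let $\varpi_0,\varpi_1,\dots$ be the successive values of $\varpi$. We obtain a positive measure on $[-2,2]^N$ which agrees with $\E_{N,\nu}$ on $\cV(2K,0)$, and so has total mass $1$. The probability that at least $r$ coordinates equal $2$ is the telescoping product
\[
\varpi_0\cdots\varpi_{r-1}=\frac{H_{N-r}(\nu_r)}{H_N(\nu)}\cdot\frac{H_{N+K}(\nu)}{H_{N+K-r}(\nu_r)}=\frac{S_N}{S_{N+K}}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{optimal}]
For $b\ge0$ let $\cI(b)$ be the set of $I$ with $\sum_j(n_j-N-b)_+\le\theta N$, and put $\Sigma(b):=\sum_{I\in\cI(b)}W_I^2$. By \eqref{WI}, $S_N$ and $\Sigma(b)$ are Riemann sums for $\textnormal{Vol}_r^\pm(0)$ and $\textnormal{Vol}_r^\pm(\theta)$, up to the same factor. So $S_N/\Sigma(b)\to\delta_r^\pm(\theta)$ for each fixed $b$.

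By Lemma~\ref{moll}, the function $Q=\Sigma(0)^{-1}\sum_{I\in\cI(0)}W_IQ_I$ is admissible, and $\int Q^2\,dA\le S_N/\Sigma(0)$.

Conversely, let $Q$ be admissible and put $\Psi=Q\Delta$. Lemma~\ref{restrict} gives $\sum_{I\in\cI(k)}W_I\Psi_I=\omega$. Take the inner product with $\omega$ and use \eqref{wedge}:
\[
\|\omega\|^2=\Big(\Psi,\sum_{I\in\cI(k)}W_I\,p_I\wedge\omega\Big)\le\|\Psi\|\,\Sigma(k)^{1/2}\,\|\omega\|.
\]
By Lemma~\ref{moll}(3), $\int Q^2\,dA=\|\Psi\|^2/\|\Delta\|^2\ge S_N/\Sigma(k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rate}]
Let $\mathsf e(t):=\sum_j(t_j-1)_+$, and let $\mathsf m$ be the measure on $[0,\infty)^r$ given by
\[
d\mathsf m:=\textnormal{Vol}_r^\pm(0)^{-1}\prod_{i<j}(t_j^2-t_i^2)^2\prod_jt_j^{1\pm1}\,dt.
\]
Then $1/\delta_r^\pm(\theta)=\mathsf m(\mathsf e\le\theta)$. Put $\cJ(\sigma):=\int e^{-\sigma\mathsf e}\,d\mathsf m$.

The density of $\mathsf m$ is proportional to $\det(t_j^n)^2$. Here $n$ runs over the odd integers in $[0,R)$ for $\USp$, and over the even ones for $\SO$. The weight $e^{-V}$ is even, so its orthogonal polynomials have the parity of their degree. Andr\'eief's identity therefore gives
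\[
\cJ(\sigma)=\prod_n\frac{h_n(\sigma)}{h_n(\infty)},
\]
where $h_n(\infty)\asymp4^{-n}$ is the squared norm of the monic Legendre polynomial. We have $\sum_n n^3\sim R^4/8$. For fixed $s>0$, Lemma~\ref{norms} now gives
\begin{equation}\label{laplace}
\log\cJ(sR^{4/3})=(\psi(s)+o(1))R^{4/3},\qquad\psi(s):=\frac{\pi^2}{24s^2}.
\end{equation}

Take $s=(\pi^2/(12\theta))^{1/3}$ and $\sigma=sR^{4/3}$. Then $\psi'(s)=-\theta$ and $s\theta+\psi(s)=\kappa\theta^{2/3}$. Hence
\begin{equation}\label{chernoff}
\mathsf m(\mathsf e\le\theta)\le e^{\sigma\theta}\cJ(\sigma)=\exp\big((\kappa\theta^{2/3}+o(1))R^{4/3}\big).
\end{equation}
For the reverse inequality, consider the probability measure $e^{-\sigma\mathsf e}d\mathsf m/\cJ(\sigma)$. Markov's inequality, with \eqref{laplace} at points slightly to either side of $s$, shows that for each $\varepsilon>0$ it gives mass $1-o(1)$ to $|\mathsf e-\theta|\le\varepsilon$. So for large $R$,
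\[
\mathsf m(\mathsf e\le\theta+\varepsilon)\ge\tfrac12e^{\sigma(\theta-\varepsilon)}\cJ(\sigma).
\]
Replacing $\theta$ by $\theta-\varepsilon$ and letting $\varepsilon\to0$ proves \eqref{rateeq}.

We turn to sums of squares, keeping $R$ and $\sigma$ fixed. Put $\tau_n:=\exp(-\sigma(n-N-k)_+/(2N))$ and $\tau_{I'}:=\prod_{n\in I'}\tau_n$. Let $D$ be the contraction $p_{I'}\mapsto\tau_{I'}p_{I'}$, for index sets of any size. Let $Q\in\cV(k,\theta N)$. By Lemma~\ref{restrict}, we can write $Q\Delta=D\Psi'$ with $\|\Psi'\|^2\le e^{\sigma\theta}\|Q\Delta\|^2$, and
\[
Q(2,\dots,2,\cdot)\,\omega=D\Big(\sum_IW_I\tau_I\Psi'_I\Big).
\]
The map $\Psi'\mapsto\sum_IW_I\tau_I\Psi_I'$ is the adjoint of the wedge product with
\[
\sum_IW_I\tau_Ip_I=v_0\wedge\dots\wedge v_{r-1},\qquad v_i:=\sum_nJ_i(p_n)\tau_np_n\in L^2(\nu).
\]
So \eqref{wedge} gives
\[
\|Q(2,\dots,2,\cdot)\,\omega\|^2\le e^{\sigma\theta}\,\|Q\Delta\|^2\sum_IW_I^2\tau_I^2.
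\]
Sum this over the squares $Q^2$ that make up $P_N$. The left sides add up to at least $\|\omega\|^2$, because $P_N(2,\dots,2,y)\ge1$ on $[-2,2]^{N-r}$. Therefore
\[
\int_{\G(2N)}P_N\,dA\ge\frac{e^{-\sigma\theta}S_N}{\sum_IW_I^2\tau_I^2}.
\]
By \eqref{WI}, the right side tends to $1/(e^{\sigma\theta}\cJ(\sigma))$ as $N\to\infty$. The claim follows from the equality in \eqref{chernoff}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{arith}]
We first write the symplectic $Q_I$ in a form that makes sense for $L$-functions. With $x=u+u^{-1}$ and $u$ small,
\[
p_n(x)=\frac{u^{-n}-u^n}{u^{-1}-u},\qquad\frac1{Z(x)}=u^N\sum_{m\geq0}c_mu^m.
\]
So the polynomial part of $p_n/Z$ is $\sum_{m<n-N}c_mp_{n-N-m}$. For $t>0$ define
\begin{align*}
\rho_A(z,t)&:=\sinh(tz)-\Xi_A(z)\sum_{m\ge0}c_m\sinh\Big(z\Big(t-1-\frac mN\Big)_+\Big),\\
\rho_d(z,t)&:=\sinh(tz)-\Xi_d(z)\sum_{m\ge1}\frac{\mu(m)\chi_d(m)}{\sqrt m}\sinh\Big(z\Big(t-1-\frac{\log m}\cL\Big)_+\Big).
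\end{align*}
Since $\Xi_A(z)=Z(2\cosh(z/N))$, we have
\[
\rho_A(z,n/N)=\sinh(z/N)\,\overline{p_n}(2\cosh(z/N)).
\]
For any polynomial $\phi$, the coefficients of $z,z^3,\dots,z^{2r-1}$ in $\sinh(z/N)\phi(2\cosh(z/N))$ are obtained from $J_0(\phi),\dots,J_{r-1}(\phi)$ by a fixed triangular matrix. Let $g_N$ be its determinant, and let $[z^j]$ denote a Taylor coefficient. Then
\begin{equation}\label{coeff}
\det_{r\times r}\big([z^{2i-1}]\rho_A(z,n_j/N)\big)=g_NQ_I,\qquad W(n/N)=g_NW_I,
\end{equation}
where $W(t):=\det(t_j^{2i-1}/(2i-1)!)$. Note that $W^2$ is a constant multiple of the integrand of $\textnormal{Vol}_r^+$.

Fix a real, smooth, antisymmetric function $f$ with compact support in the interior of $\Omega_r(\theta)$. Set
\begin{align*}
Q_A&:=N^{-r}\sum_{n_1,\dots,n_r\ge1}f(n/N)\det_{r\times r}\big([z^{2i-1}]\rho_A(z,n_j/N)\big),\\
Q_d&:=\int f(t)\det_{r\times r}\big([z^{2i-1}]\rho_d(z,t_j)\big)\,dt.
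\end{align*}
By \eqref{coeff} and Lemma~\ref{moll}(4),
\begin{equation}\label{QA}
\limsup_{N\to\infty}\int_{\USp(2N)}Q_A^2\,dA\le\int_{[0,1]^r}W^2\,dt\int f^2\,dt.
\end{equation}

We claim that $\langle Q_d^2\rangle_X$ and $\int Q_A^2\,dA$ have the same limit. Expand the two determinants in $Q_d^2$. In each of the $2r$ factors $\rho_d$ choose one of its two terms, and suppose that the second is chosen $k$ times. If $k=0$ the result is a constant. Otherwise it is, up to sign, a Taylor coefficient in $z_1,\dots,z_k$ of $T_d(F_z,z)$, where
\[
F_z(s)=\beta(s)\int_{[0,\infty)^k}g(1+s_1+v_1,\dots,1+s_k+v_k)\prod_{j=1}^k\sinh(z_jv_j)\,dv.
\]
Here $g\in C_c^\infty(\R^k)$ is obtained from $f(t)f(t')$ by integrating the other $2r-k$ variables against monomials. The smooth cutoff $\beta$ equals $1$ on $[0,\infty)^k$ and is supported in $[-1,\infty)^k$. Thus $F_z\in C_c^\infty(\R^k)$. By the support of $f$, it vanishes for $s\in[0,\infty)^k$ with $\sum s_j>2\theta$.

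The function $Q_A^2$ has the same expansion, with $T_A$ in place of $T_d$ and all integrals replaced by Riemann sums of mesh $1/N$. The resulting functions of $s$ satisfy the same support condition, and they converge to $F_z$ in $C_c^\infty(\R^k)$, uniformly for $|z_j|\le1$. Express the Taylor coefficients by Cauchy's formula on the circles $|z_j|=j/k$. The claim now follows from Lemma~\ref{transfer}.

The number $Q_d$ is real. If $L(s,\chi_d)$ vanishes to order at least $2r$ at $s=1/2$, then $\rho_d(z,t)=\sinh(tz)+O(z^{2r+1})$, and so $Q_d=\int fW\,dt$. By the claim and \eqref{QA}, the upper density of such $d$ is at most
\[
\int_{[0,1]^r}W^2\,dt\int f^2\,dt\Big/\Big(\int fW\,dt\Big)^2.
\]
Letting $f$ tend to $W$ in $L^2(\Omega_r(\theta))$ gives $\delta_r^+(\theta)$. The last statement of the theorem follows from \eqref{rateeq}.
\end{proof}

\section{Numerical values}\label{numbers}

For $r=1$ we have $\delta_1^+(\theta)=(1+\theta)^{-3}$ and $\delta_1^-(\theta)=(1+\theta)^{-1}$. These equal the limits in Theorem~\ref{exact}.

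The region $\Omega_2(1)$ is the square $[0,2]^2$ with the corner $t_1+t_2>3$ removed. This gives
\[
\textnormal{Vol}_2^+(0)=\frac8{525},\quad \textnormal{Vol}_2^+(1)=\frac{8192}{525}-\frac{11401}{2100},\qquad
\textnormal{Vol}_2^-(0)=\frac8{45},\quad \textnormal{Vol}_2^-(1)=\frac{512}{45}-\frac{77}{90}.
\]
For $\theta=1$, the table compares the bound from the optimal mollifier with the probability attained by the extremal polynomial.
\[
\begin{array}{c|c|c|c}
\text{type}&\text{order at least}&\text{Theorem \ref{optimal}}&\text{Theorem \ref{exact}}\\ \hline
\USp&2&1/8&1/8\\
\USp&4&32/21367&1/1024\\
\SO&2&1/2&1/2\\
\SO&4&16/947&1/64\\
\Om&3&1/8&1/8\\
\Om&5&32/21367&1/1024
\end{array}
\]

\end{document}
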